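\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}

\title{Robust time integration of tensor networks with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bounds for dynamical low-rank approximation that do not depend on small singular values are known for tree tensor networks. We prove such bounds for tensor rings, for periodic projected entangled pair states (PEPS) in any space dimension, and for the canonical polyadic format, under explicit conditions on the dimensions. The hypothesis is the one customary for trees: near the solution, the vector field is tangent to the format up to $\eps$. A fixed-rank integrator that solves one regularized least-squares problem per step has error $O(h^2+\eps)$ for polynomial vector fields and $O(h^2+\eps^{1-\eta})$, for any $\eta>0$, for smooth ones. This holds as long as the factors stay bounded, and for linear equations without that proviso. The proof rests on a lifting theorem: up to a small remainder, a nearly tangent vector field is induced by a vector field on the factors that is smooth across all rank-deficient points. A more expensive method attains every order, while order two is optimal for black-box methods whose number of Jacobian evaluations does not grow with the number of parameters.
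\end{abstract}

\section{Introduction}\label{sec:intro}
We are concerned with the time integration of tensor differential equations
\begin{equation}\label{eq:ode}
\dot A(t)=F(t,A(t)),\qquad A(0)=A_0\in\V=\K^{n_1\times\dots\times n_d},\qquad \K\in\{\R,\C\},
\end{equation}
by tensor networks whose graph may contain loops. As in dynamical low-rank approximation \cite{KL}, the solution is approximated by $Y(t)=\Phi(\theta(t))$, where $\theta$ collects the small tensors at the nodes and $\Phi$ contracts them. The Dirac--Frenkel principle determines $\dot\theta$ from a least-squares problem with the matrix $\Phi'(\theta)$. When the ranks are chosen generously, this matrix has tiny nonzero singular values, and the error bounds of standard integrators degenerate. An integrator is called robust if its error bound does not involve these singular values.

On trees this difficulty has been overcome. The projector-splitting integrator \cite{LO,KLW,CLW} and the basis-update \& Galerkin (BUG) integrators \cite{CLS} are robust of order one. Kusch and Sulz \cite{KS} recently reached order two for tree tensor networks, and for matrices there are robust methods of higher order \cite{HKS,ZH}. All these constructions orthonormalize the network around a node or an edge. They therefore use that removing an edge disconnects the graph.

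This fails for tensor rings and PEPS, and there is no such orthonormalization for the canonical polyadic (CP) format either. In general these sets are not even closed \cite{dSL,LQY}. The available theory treats them as general nonlinear parametrizations. Feischl, Lasser, Lubich and Nick \cite{FLLN}, who single out trees as the exceptional case with robust algorithms, analyze Tikhonov regularization with a parameter $\lambda$. Their error bounds require $h\delta\le c\lambda^2$, where $h$ is the step size and $\delta\ge\lambda\|\dot\theta\|$ is the defect that enters the error. For parameter velocities of order one, the step size is then no larger than the accuracy, whatever the order of the method. The inertial scheme of Raviola and Peherstorfer \cite{RP} is analyzed under a restriction of the same kind. To our knowledge, no robust error bound has been proved for the CP format or for a network with loops.

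This work proves such bounds (Theorems~\ref{thm:main} and~\ref{thm:high}) under the assumption on the normal component of $F$ that is used for trees. The argument has two independent parts. The first is a lifting theorem (Theorem~\ref{thm:lift}). It provides a vector field $g$ on the parameters with $\Phi'g\approx F\circ\Phi$ whose derivatives are bounded however close $\theta$ is to a rank-deficient point. The graph enters only through one property: outside a set of codimension three, the kernel of $\Phi'$ consists of the gauge directions. The second part is an integrator that never computes $g$, but whose accumulated residual exceeds that of $g$ by at most $O(h^2)$.

Several ingredients have predecessors. Anchoring a least-squares step at the previous velocity is the idea of \cite{GAL,RP}, the use of the unsquared residual goes back to Nesterov \cite{Nes07}, and our comparison lemma is a regret estimate in the manner of \cite{Zin}. The lifting theorem is in the spirit of Schwarz's theorem on vector fields on orbit spaces \cite{Sch}. For PEPS we use an infinitesimal version of the three-region argument of Moln\'ar et al.\ \cite{Mol}. The order barrier adapts the classical lower bound for convex quadratic minimization \cite{NY,Nes04}.

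The paper is organized as follows. Section~\ref{sec:recap} recalls the formats and the assumptions. Section~\ref{sec:integrator} presents the integrator and its robust error bound. The lifting theorem is proved in Section~\ref{sec:lift}, and its hypothesis is verified for each format in Section~\ref{sec:formats}. Section~\ref{sec:high} treats higher orders. The paper is theoretical and contains no numerical experiments.

\section{Recap: Tensor network formats and small normal components}\label{sec:recap}
A format is a map $\Phi$ that contracts node tensors $\theta=(\theta_v)_v$ to an element of $\V$. It is linear in each $\theta_v$, hence a homogeneous polynomial. Outside Section~\ref{sec:formats}, complex spaces are regarded as real ones, so that $\theta\in\R^m$. We use Euclidean norms and the induced norms of multilinear maps. We consider three classes of formats.
\begin{enumerate}
\item[(T)] \emph{Tree tensor networks} with bond dimensions $r_e$. For every node and every bond $e$ at this node, the product of the other dimensions at the node is at least $r_e+2$. (A bond for which this product equals $r_e$ imposes no constraint and can be contracted beforehand.)
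\item[(C)] \emph{Formats with a fixed core}, $\Phi(\theta)=\omega\times_1\theta_1\dots\times_d\theta_d$. Here $\omega$ is a given tensor of size and multilinear rank $(r_1,\dots,r_d)$, and $\theta_i\in\K^{n_i\times r_i}$ with $n_i\ge r_i+2$. A diagonal $\omega$ gives the CP format. A tensor product of identity matrices, one for each edge, gives the network on an arbitrary graph, with $r_i$ the product of the bond dimensions at node $i$.
\item[(P)] \emph{Periodic networks} on the lattice $(\mathbb Z/N\mathbb Z)^D$, with an independent tensor at each site, bond dimension $r\ge2$, arbitrary physical dimensions $n_i\ge2$, and $N\ge18D\lceil\log_2r\rceil+2$. These are tensor rings for $D=1$ and PEPS for $D\ge2$. Spin-$\frac12$ systems are included.
\end{enumerate}
We fix $T,\rho>0$, set $I=(-\rho,T+\rho)$, and make the following assumptions.
\begin{enumerate}[label=A\arabic*, ref=A\arabic*]
\item\label{A1} $A$ is a bounded solution of \eqref{eq:ode} on $I$. The function $F$ is smooth, and each of its derivatives is bounded on bounded subsets of $I\times\V$.
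\item\label{A2} There is $\eps\in(0,1]$ such that, for all $t\in I$ and almost all $\theta$ with $\|\Phi(\theta)-A(t)\|\le\rho$,
\[
\dist\bigl(F(t,\Phi(\theta)),\ \range\Phi'(\theta)\bigr)\le\eps .
\]
\item\label{A3} The initial value $Y_0=\Phi(\theta_0)$ satisfies $\|Y_0-A(0)\|\le\delta$.
\end{enumerate}
If $F(t,Y)$ is a polynomial of bounded degree in the real and imaginary parts of $Y$, we set $\eps_*=\eps$. Otherwise we fix any $\eta\in(0,1)$ and set $\eps_*=\eps^{1-\eta}$.

For a tree and almost all $\theta$, the range of $\Phi'(\theta)$ is the tangent space of the manifold of fixed tree rank. Thus \ref{A2} is the usual bound on the normal component \cite{KLW,CLW,KS}, required only near the solution. It says nothing about the size of the parameter velocity that realizes the tangential component. Under an assumption of this type, the bound of \cite{KS} for trees is
\[
\|Y_n-A(t_n)\|\le c_0\delta+c_1h^2+c_2h\eps_r+c_3\eps_{2r}+c_4n\vartheta,
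\]
where $\eps_r,\eps_{2r}$ bound the normal components at ranks $r$ and $2r$, and $\vartheta$ is a truncation tolerance.

\section{An inertial integrator for general tensor networks}\label{sec:integrator}

\subsection{Formulation of the algorithm}
Let $t_n=nh$. The method has a weight $\kappa>0$ and speed limits $M_n>0$. Given $\theta_n$ and the previous velocity $v_{n-1}$, with $v_{-1}=0$, a step consists of three parts.
\begin{enumerate}
\item \textbf{Predict}: Set $s_n=t_n+h/2$ and $\wt\theta_n=\theta_n+\frac h2v_{n-1}$. Evaluate $J_n=\Phi'(\wt\theta_n)$ and $f_n=F(s_n,\Phi(\wt\theta_n))$.
\item \textbf{Update the velocity}: Compute the unique minimizer
\begin{equation}\label{eq:step}
v_n=\operatorname*{arg\,min}_{\|v\|\le M_n}\ \Bigl(\|J_nv-f_n\|+\frac{\kappa h}{2}\|v-v_{n-1}\|^2\Bigr).
\end{equation}
\item \textbf{Advance}: Set $\theta_{n+1}=\theta_n+hv_n$ and $Y_{n+1}=\Phi(\theta_{n+1})$.
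\end{enumerate}
The ranks stay fixed, and the method does not need to know $\eps$.

\begin{remark}
If the residual $r_n=J_nv_n-f_n$ is nonzero, the optimality condition for \eqref{eq:step} reads
\[
\bigl(J_n^*J_n+(\lambda+\gamma)\,\mathrm{Id}\bigr)v_n=J_n^*f_n+\lambda v_{n-1},\qquad \lambda=\kappa h\|r_n\|,
\]
with a multiplier $\gamma\ge0$ for the constraint. After one diagonalization of the Gram matrix, only two scalars remain to be found. The data $J_n^*J_n$, $J_n^*f_n$ and $\|f_n\|$ are network contractions. We assume that they are available. For PEPS their computation is a separate problem, which is hard in the worst case \cite{SWVC}.
\end{remark}

\subsection{Robust second-order error bound}
\begin{theorem}\label{thm:main}
Let $\Phi$ be of type {\rm(T)}, {\rm(C)} or {\rm(P)}, and assume \ref{A1}--\ref{A3}. For every $R>0$ there is $M_0$ with the following property. For each $M\ge M_0$ there are $c,C>0$ such that, if $\delta+h+\eps_*\le c$, the integrator with $M_n=M$ satisfies
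\begin{equation}\label{eq:main}
\|Y_n-A(t_n)\|\le C\,(\delta+h^2+\eps_*)
\end{equation}
for all $t_n\le T$ with $\max_{j\le n}\|\theta_j\|\le R$. The bound holds for all $t_n\le T$, with no condition on the later iterates, in the following two cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $F$ is linear in $Y$, $\|\theta_0\|\le R$, and $M_n=\mu(1+\|\wt\theta_n\|)$ with $\mu\ge\mu_0$.
\item $\Phi$ is of type {\rm(T)} and $M$ is large enough. At the start and after every $\lfloor1/(Mh)\rfloor$ steps, the network is orthonormalized and the velocity is reset to zero.
\end{enumerate}
The constants depend only on the format, on $T,\rho,R,\kappa$, on $M$ or $\mu$, on the degree of $F$ or on $\eta$, and on finitely many of the bounds in \ref{A1}. In particular, they do not depend on the singular values of $\Phi'$ or of any matricization, and $\theta_0$ may be rank-deficient.
\end{theorem}

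The proof proceeds as follows.
\begin{itemize}
\item Lemma~\ref{le:modified} shows that a slightly modified solution satisfies the implicit midpoint rule up to a defect. The curvature of $\Phi$ enters this defect only through the \emph{squares} of the velocity increments.
\item Lemma~\ref{le:apost} turns this into an error bound in terms of the sum of the minima in \eqref{eq:step}.
\item Lemma~\ref{le:compare} compares this sum with the residuals of an arbitrary slowly varying sequence of velocities.
\item Theorem~\ref{thm:lift} supplies such a sequence.
\end{itemize}

The three lemmas hold for any $C^3$ map $\Phi$ into a real Hilbert space. For them we assume that, with some $\nu\ge0$,
\begin{equation}\label{eq:lip}
\|F(t,Y)-F(s,Z)\|\le L(|t-s|+\|Y-Z\|),\qquad \langle F(t,Y)-F(t,Z),Y-Z\rangle\le\nu\|Y-Z\|^2 .
\end{equation}
We also assume that $\|\Phi^{(k)}\|\le\beta_k$ for $k=1,2,3$ on a convex set containing all $\theta_j$ and $\wt\theta_j$, that $\ddot A$ and $\dddot A$ are bounded, that $M_j\le M$, and that $h\le1$ and $h\nu\le1$. In the lemmas, $C$ and the $O$-terms depend only on these bounds and on $T$, and not on $m$. We write $\Delta_n=v_n-v_{n-1}$ and
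\[
E_n=\sum_{j=0}^{n-1}\Bigl(h\|r_j\|+\frac{\kappa h^2}{2}\|\Delta_j\|^2\Bigr),\qquad c_\kappa=\max\Bigl(1+Lh,\frac{\beta_2}{2\kappa}\Bigr).
\]

\begin{lemma}\label{le:modified}
Let $Z_n=Y_n-\frac{h^2}{4}\Phi''(\theta_n)[v_{n-1},v_{n-1}]$. Then
\[
Z_{n+1}-Z_n=hF\bigl(s_n,\tfrac12(Z_n+Z_{n+1})\bigr)+d_n\qquad\text{with}\qquad\sum_{j=0}^{n-1}\|d_j\|\le c_\kappa E_n+Ch^2 .
\]
\end{lemma}
\begin{proof}
The vectors $a=\theta_{n+1}-\wt\theta_n$ and $b=\theta_n-\wt\theta_n$ are $O(h)$, with $a-b=hv_n$ and $a+b=h\Delta_n$. With $Q=\Phi''(\wt\theta_n)$, Taylor expansion at $\wt\theta_n$ gives
\[
Y_{n+1}-Y_n=hJ_nv_n+\tfrac{h^2}{2}Q[v_n,\Delta_n]+O(h^3).
\]
By the symmetry of $Q$,
\[
2Q[v_n,\Delta_n]=Q[v_n,v_n]-Q[v_{n-1},v_{n-1}]+Q[\Delta_n,\Delta_n].
\]
The first two terms cancel against the corrections in $Z_{n+1}$ and $Z_n$, up to $O(h^3)$. Hence
\[
Z_{n+1}-Z_n=hf_n+hr_n+\tfrac{h^2}{4}Q[\Delta_n,\Delta_n]+O(h^3).
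\]
The same expansion shows that $\frac12(Z_n+Z_{n+1})=\Phi(\wt\theta_n)+\frac h2J_n\Delta_n+O(h^2)$. Therefore
\[
\|d_n\|\le h\|r_n\|+\tfrac{\beta_2h^2}{4}\|\Delta_n\|^2+\tfrac{Lh^2}{2}\|J_n\Delta_n\|+Ch^3 .
\]
We have $\|J_0\Delta_0\|\le\beta_1M$. For $n\ge1$,
\begin{equation}\label{eq:pred}
\|\wt\theta_n-\wt\theta_{n-1}\|=\tfrac h2\|3v_{n-1}-v_{n-2}\|\le2Mh,
\end{equation}
and so
\[
J_n\Delta_n=(r_n+f_n)-(r_{n-1}+f_{n-1})-(J_n-J_{n-1})v_{n-1}=r_n-r_{n-1}+O(h).
\]
Summing the bounds for the $d_j$ gives the claim.
\end{proof}

\begin{lemma}\label{le:apost}
For $t_n\le T$ we have $\|Y_n-A(t_n)\|\le e^{2\nu t_n}\,(\delta+c_\kappa E_n+Ch^2)$.
\end{lemma}
\begin{proof}
The values $A(t_n)$ satisfy the recursion of Lemma~\ref{le:modified} with defects $d_n^*=O(h^3)$. Let $e_n=Z_n-A(t_n)$. Subtract the two recursions, take the inner product with $e_n+e_{n+1}$, and use \eqref{eq:lip}. This gives
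\[
\|e_{n+1}\|^2-\|e_n\|^2\le\tfrac{h\nu}{2}\|e_n+e_{n+1}\|^2+\|d_n-d_n^*\|\,\|e_n+e_{n+1}\| .
\]
Dividing by $\|e_n\|+\|e_{n+1}\|$ and using $h\nu\le1$, we obtain $\|e_{n+1}\|\le e^{2h\nu}(\|e_n\|+\|d_n-d_n^*\|)$. The result follows since $Z_0=Y_0$ and $Z_n=Y_n+O(h^2)$.
\end{proof}

\begin{lemma}\label{le:compare}
For all vectors $g_0,\dots,g_{n-1}$ with $\|g_j\|\le M_j$,
\[
E_n\le\sum_{j=0}^{n-1}h\|J_jg_j-f_j\|+\frac{\kappa h^2}{2}\Bigl(M^2+4M\sum_{j=1}^{n-1}\|g_j-g_{j-1}\|\Bigr).
\]
\end{lemma}
\begin{proof}
The function in \eqref{eq:step} is strongly convex with modulus $\kappa h$, and $g_j$ is admissible. Hence
\[
\|r_j\|+\tfrac{\kappa h}{2}\|\Delta_j\|^2\le\|J_jg_j-f_j\|+\tfrac{\kappa h}{2}\bigl(\|g_j-v_{j-1}\|^2-\|g_j-v_j\|^2\bigr).
\]
Multiply by $h$ and sum over $j$. The last terms telescope, because $\|g_0-v_{-1}\|\le M$ and, for $j\ge1$,
\[
\|g_j-v_{j-1}\|^2\le\|g_{j-1}-v_{j-1}\|^2+4M\|g_j-g_{j-1}\| .\qedhere
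\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formats}, the lifting theorem (Theorem~\ref{thm:lift}) applies to $\Phi$. With radius $R+1$ it yields a field $g$ that is bounded by $M_0$ and Lipschitz continuous on $[0,T]\times\{\|\theta\|\le R+1\}$. On this set it satisfies
\begin{equation}\label{eq:res}
\|\Phi'(\theta)g(t,\theta)-F(t,\Phi(\theta))\|\le C\eps_*\qquad\text{whenever }\|\Phi(\theta)-A(t)\|\le\rho/2 .
\end{equation}
We take $c\le\min(1,1/M)$, so that $\|\wt\theta_j\|\le R+1$. Cutting off $F$ outside a large ball changes neither $A$ nor the iterates. We may therefore assume \eqref{eq:lip} with $\nu=L$, and take $c\le1/L$ as well.

Put $g_j=g(s_j,\wt\theta_j)$. Then $\|g_j\|\le M$, and $\|g_j-g_{j-1}\|\le Ch$ by \eqref{eq:pred}. Suppose that \eqref{eq:res} applies at $(s_j,\wt\theta_j)$ for all $j<n$. Lemma~\ref{le:compare} then gives $E_n\le C(\eps_*+h^2)$, and Lemma~\ref{le:apost} gives \eqref{eq:main} with a constant independent of $n$. Consequently
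\[
\|\Phi(\wt\theta_n)-A(s_n)\|\le C(\delta+h+\eps_*)\le\rho/2
\]
if $c$ is small enough. So \eqref{eq:res} applies at $(s_n,\wt\theta_n)$ too, and the first claim follows by induction.

In case (a), the field $g$ is linear in $\theta$ and independent of the radius, so $\|g(t,\theta)\|\le\mu_0\|\theta\|$ and $\|g_j\|\le M_j$. The numbers $a_n=1+\max_{j\le n}\|\wt\theta_j\|$ satisfy $a_{n+1}\le(1+2\mu h)a_n$, by the identity in \eqref{eq:pred}. All speed limits and iterates are thus bounded in terms of $R$, $\mu$ and $T$, and the argument above applies with these bounds.

In case (b), an orthonormal representation of a tensor $Y$ has $\|\theta\|^2=\|Y\|^2+\sum_er_e$. While the error is at most $\rho$, every run therefore starts with $\|\theta\|\le R_0$ for a fixed $R_0$, and it stays in the ball of radius $R=R_0+1$. There are at most $2MT+1$ runs. We apply the first claim to each of them in turn.
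\end{proof}

\begin{remark}
The constants furnished by the lifting theorem are not explicit, and they may depend on the mode sizes. For trees, Theorem~\ref{thm:main} does not replace the bound of \cite{KS}, which needs less smoothness of $F$. We do not know whether the loss $\eta$ can be avoided, and we make no claim about conservation of norm or energy. On the other hand, Lemmas~\ref{le:apost} and~\ref{le:compare} do not use \ref{A2}. They involve only the computed trajectory, and they apply equally to neural networks or sums of Gaussians.
\end{remark}

\section{Lifting nearly tangent vector fields}\label{sec:lift}

\subsection{Statement of the result}
\begin{definition}\label{def:reg}
A polynomial map $\Phi$ on $\C^m$ is \emph{gauge-regular} if there are an algebraic set $\Sigma\subset\C^m$ of codimension at least three and a polynomial $m\times k$ matrix $\Gamma$ such that, for every $\theta\notin\Sigma$, the matrix $\Gamma(\theta)$ is injective and its range is $\ker\Phi'(\theta)$. A real polynomial map is gauge-regular if its complexification is.
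\end{definition}

Suppose that a complex map $\Phi$ is regarded as a real one. In the coordinates $x\pm\mathrm iy$, the complexification of this real map is the product of $\Phi$ and the map with conjugate coefficients. It is therefore gauge-regular whenever $\Phi$ is.

\begin{theorem}\label{thm:lift}
Let $\Phi$ be gauge-regular, and assume \ref{A1} and \ref{A2}. For every $R>0$ and $p\ge1$ there is a smooth field $g(t,\theta)\in\R^m$ whose derivatives of order $0,\dots,p$ are bounded by $M_0$ on $K=[0,T]\times\{\|\theta\|\le R\}$, and such that
\[
\|\Phi'(\theta)g(t,\theta)-F(t,\Phi(\theta))\|\le C\eps_*\qquad\text{for all }(t,\theta)\in K\text{ with }\|\Phi(\theta)-A(t)\|\le\rho/2 .
\]
The constants $M_0$ and $C$ depend only on $\Phi,T,\rho,R,p$, on the degree of $F$ or on $\eta$, and on finitely many of the bounds in \ref{A1}. If $F$ is polynomial in $Y$, then $g$ is polynomial in $\theta$ and independent of $R$. If $F$ is linear in $Y$ and $\Phi$ is homogeneous, then $g$ is linear in $\theta$.
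\end{theorem}

We first lift polynomial fields that are exactly tangent, then transfer this to smooth fields, and finally allow for the normal component.

\subsection{Exactly tangent fields}
\begin{lemma}\label{le:poly}
Let $\Phi$ be gauge-regular. Let $f:\R^m\to\V$ be a polynomial with $f(\theta)\in\range\Phi'(\theta)$ on a set of positive measure. Then $f=\Phi'g$ for a polynomial $g:\R^m\to\R^m$.
\end{lemma}
\begin{proof}
On $U=\C^m\setminus\Sigma$ the matrix $\Phi'$ has rank $m-k$, and its rank is nowhere larger. The minors of order $m-k+1$ of $[\Phi',f]$ vanish on a real set of positive measure, hence identically. So $f(\theta)\in\range\Phi'(\theta)$ for all $\theta\in U$.

Cover $U$ by the Zariski open sets $U_i\subset U$ on which a fixed minor of $\Phi'$ of order $m-k$ does not vanish. Cramer's rule gives regular maps $g_i$ on $U_i$ with $\Phi'g_i=f$. On $U_i\cap U_j$ we have $g_i-g_j=\Gamma c_{ij}$ with unique regular maps $c_{ij}$, because $\Gamma$ is injective with range $\ker\Phi'$. By uniqueness, $(c_{ij})$ is a \v Cech cocycle.

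We now use the following standard fact: if $\Sigma\subset\C^m$ is algebraic of codimension at least three, then $H^0(U,\mathcal O)=\C[\theta]$ and $H^1(U,\mathcal O)=0$. Indeed, the local cohomology groups $H^i_\Sigma(\C^m,\mathcal O)$ vanish for $i<3$ by the depth criterion \cite[\S3]{Har}. The first \v Cech cohomology of any cover injects into $H^1$. Hence $c_{ij}=c_i-c_j$ with $c_i$ regular on $U_i$. The maps $g_i-\Gamma c_i$ agree on overlaps. They define a regular map on $U$, that is, a polynomial $g$, and $\Phi'g=f$. Finally we take the real parts of its coefficients.
\end{proof}

Let $S$ be a polynomial matrix whose rows generate the $\R[\theta]$-module of all polynomial rows $y$ with $y\Phi'=0$. Thus $S\Phi'=0$.

\begin{lemma}\label{le:smooth}
Let $\Phi$ be gauge-regular and let $\Omega\subset\R^{1+m}$ be open. If $u\in C^\infty(\Omega,\V)$ satisfies $Su=0$, then $u=\Phi'g$ with $g\in C^\infty(\Omega,\R^m)$. Moreover, multiplication by $\Phi'$ and multiplication by $S$ have closed ranges in $C^\infty(\Omega)$.
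\end{lemma}
\begin{proof}
A polynomial $u$ with $Su=0$ lies in the column space of $\Phi'$ over the field $\R(\theta)$. It therefore lies in $\range\Phi'(\theta)$ for almost all $\theta$, and Lemma~\ref{le:poly} applies. So the kernel of $S$ equals the range of $\Phi'$ over $\R[\theta]$. The same holds over the ring of formal power series in $(t,\theta)$ at any point, since this ring is flat over $\R[\theta]$.

Malgrange's division theorem \cite[Ch.~VI, \S1]{Mal} states the following for a matrix $P$ of real analytic functions on $\Omega$. The module $P\,C^\infty(\Omega)$ is closed, and it consists of the smooth vectors whose Taylor series at every point is $P$ times a formal power series. Applying it to $\Phi'$ and to $S$ gives both claims.
\end{proof}

\subsection{Nearly tangent fields}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Write $f(t,\theta)=F(t,\Phi(\theta))$. Cover $K$ by finitely many open cylinders $Q_\alpha$, each the product of an interval and a ball $B_\alpha$. Choose them so small that the concentric cylinder $\Omega_\alpha$ of twice the size lies in $I\times\R^m$, and that $\Phi(\theta)-A(t)$ varies by at most $\rho/2$ on $\Omega_\alpha$. The cover depends only on $\Phi,T,R,\rho$ and a bound for $\dot A$. Call $\alpha$ \emph{active} if $\|\Phi(\theta)-A(t)\|\le\rho/2$ at some point of $Q_\alpha$. Then \ref{A2} applies throughout $\Omega_\alpha$.

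\medskip\noindent
(a) \emph{Polynomial $F$.} The maps $f(t,\cdot)$ lie in a fixed finite-dimensional space $\mathcal P$ of polynomials. Let $\mathcal P_0\subset\mathcal P$ consist of those of the form $\Phi'g$ with a polynomial $g$. Fix a projection $\Pi$ of $\mathcal P$ onto $\mathcal P_0$, and a linear map $\Lambda$ from $\mathcal P_0$ to the polynomial fields with $\Phi'\Lambda u=u$. Set $g(t,\cdot)=\Lambda\Pi f(t,\cdot)$. Its derivatives are bounded as required. By Lemma~\ref{le:poly}, the seminorm
\[
|u|_\alpha=\operatorname*{ess\,sup}_{\theta\in B_\alpha}\ \dist\bigl(u(\theta),\range\Phi'(\theta)\bigr)
\]
on $\mathcal P$ has null space $\mathcal P_0$. It is thus a norm on the finite-dimensional space $\ker\Pi$, and
\[
\sup_{B_\alpha}\|u-\Pi u\|\le C|u-\Pi u|_\alpha=C|u|_\alpha .
\]
Taking $u=f(t,\cdot)$, we get $\|f-\Phi'g\|\le C\eps$ on every active cylinder.

If $F$ is linear and $\Phi$ is homogeneous, let $\mathcal P$ consist of the homogeneous polynomials of the same degree as $\Phi$. Then the linear part of a lifting is again a lifting, and $\Lambda$ can be chosen with linear values.

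\medskip\noindent
(b) \emph{Smooth $F$.} Fix an active $\alpha$. We apply the open mapping theorem for Fr\'echet spaces to the two closed ranges of Lemma~\ref{le:smooth} on $\Omega_\alpha$. It gives closed cylinders $K_1,K_2$ with $Q_\alpha\subset K_1\subset K_2\subset\Omega_\alpha$, integers $k_1,k_2$, and a constant $C$, all independent of $f$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every smooth $u$ with $Su=0$ equals $\Phi'g_\alpha$ with $\|g_\alpha\|_{C^p(Q_\alpha)}\le C(1+\|u\|_{C^{k_1}(K_1)})$.
\item For every $\sigma>\|Sf\|_{C^{k_2}(K_2)}$ there is a smooth $w$ with $Sw=Sf$ and $\|w\|_{C^{k_1}(K_1)}\le C\sigma$.
\end{enumerate}
Since $S\Phi'=0$, assumption \ref{A2} and continuity give $\|Sf\|_{C^0(K_2)}\le C\eps$. For an integer $k_3\ge k_2/\eta$, the interpolation inequality for derivatives yields
\[
\|Sf\|_{C^{k_2}(K_2)}\le C\,\|Sf\|_{C^0(K_2)}^{1-k_2/k_3}\,\|Sf\|_{C^{k_3}(K_2)}^{k_2/k_3}\le C\eps^{1-\eta}.
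\]
So (ii) gives $w$ with $\|w\|_{C^{k_1}(K_1)}\le C\eps^{1-\eta}$ and $S(f-w)=0$. Then (i), with $u=f-w$, gives $g_\alpha$ with $\|g_\alpha\|_{C^p(Q_\alpha)}\le C$ and $f-\Phi'g_\alpha=w$.

Let $(\chi_\alpha)$ be a fixed smooth partition of unity on $K$ subordinate to the $Q_\alpha$. The sum $g=\sum\chi_\alpha g_\alpha$ over the active $\alpha$ has the stated properties.
\end{proof}

\begin{remark}
Some condition on the format is necessary. For real $2\times2\times2$ tensors of CP rank two, $\Phi'(\theta)$ is surjective almost everywhere, so \ref{A2} holds for every $F$ and every $\eps$. Let $F$ be a constant tensor with negative hyperdeterminant, and let $A_0=0$. Tensors of real rank at most two have nonnegative hyperdeterminant \cite{dSL}. Hence $A(t)=tF$ moves away from the format at a positive rate, and no method can satisfy \eqref{eq:main}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:lift} also shows how strong the customary assumption is, on trees as much as elsewhere. A linear equation that satisfies \ref{A2} is, up to $O(\eps)$, induced by a linear equation for the factors.
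\end{remark}

\section{Gauge regularity of the formats}\label{sec:formats}
\begin{theorem}\label{thm:formats}
The formats {\rm(T)}, {\rm(C)} and {\rm(P)} are gauge-regular.
\end{theorem}

The three cases are Lemmas~\ref{le:tree}, \ref{le:core} and~\ref{le:peps}. In this section all tensors are complex. We use that the $a\times r$ matrices of rank less than $r$ have codimension $a-r+1$ for $a\ge r$.

Orient the bonds of a network. Given a matrix $X_e$ for each bond $e$, the \emph{gauge direction} $\Gamma(\theta)X$ is the sum over $e$ of the following variations: the tensor at the head of $e$ is composed with $X_e$ on this bond, and the tensor at the tail with $-X_e^\top$. These two contributions cancel under contraction, so $\Phi'\Gamma=0$.

\subsection{Trees and fixed cores}
The kernel of $\Phi'$ for trees is well known \cite{UV}. We include the short argument.

\begin{lemma}\label{le:tree}
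The format {\rm(T)} is gauge-regular.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set where, for some node $v$ and some bond $e$ at $v$, the matricization of $\theta_v$ with column index $e$ has rank less than $r_e$. Its codimension is at least three. For $\theta\notin\Sigma$, each subtree attached to a bond defines an injective map from this bond to its open legs, as a composition of injective maps.

We use induction on the number of nodes, the case of one node being trivial. Take a node with a single bond $e$. Write $\Phi=UW^\top$, where $U$ is the tensor at this node and $W$ is the contraction of the others. Both have full column rank. A direction in $\ker\Phi'$ induces variations with $\dot UW^\top+U\dot W^\top=0$, which forces $\dot U=UX$ and $\dot W=-WX^\top$ for some $X$. After subtracting a gauge direction on $e$, we have $\dot U=0$ and $\dot W=0$. The remainder is a gauge direction by the induction hypothesis for the smaller tree, in which $e$ is an open leg. Likewise, $\Gamma(\theta)X=0$ implies $X_e=0$, and then $X=0$ by induction.
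\end{proof}

\begin{lemma}\label{le:core}
Let $\omega$ have full multilinear rank, and let all $\theta_i$ be injective. The kernel of the derivative of $\omega\times_1\theta_1\dots\times_d\theta_d$ consists of the directions $(\theta_iX_i)_i$ with
\begin{equation}\label{eq:stab}
\textstyle\sum_i\omega\times_iX_i=0 .
\end{equation}
Consequently, the format {\rm(C)} is gauge-regular.
\end{lemma}
\begin{proof}
Let $(\xi_i)_i$ lie in the kernel, and let $\theta_i^+$ be left inverses. To the kernel equation apply $\mathrm{Id}-\theta_i\theta_i^+$ in mode $i$ and $\theta_j^+$ in the other modes. This gives $\omega\times_i(\mathrm{Id}-\theta_i\theta_i^+)\xi_i=0$. As $\omega$ has full rank in mode $i$, we get $\xi_i=\theta_iX_i$. Applying all left inverses now gives \eqref{eq:stab}. The converse is clear.

The solutions of \eqref{eq:stab} form a space that does not depend on $\theta$, and $X\mapsto(\theta_iX_i)_i$ is injective on it. In the format (C), injectivity of some $\theta_i$ fails only in codimension at least three.
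\end{proof}

\subsection{Tensor rings and PEPS}
For a proper subset $P$ of the lattice, let $\partial P$ be the set of bonds leaving it. Contracting the tensors in $P$ gives a linear map $\Psi_P$ from $\bigotimes_{e\in\partial P}\C^r$ to the physical spaces of $P$. We call $P$ \emph{injective} if $\Psi_P$ is.

The union of two injective sets $P_1,P_2$ is injective \cite{Mol}. Indeed, suppose that $\Psi_{P_1\cup P_2}x=0$. Remove the tensors of $P_1$ by a left inverse of $\Psi_{P_1}$, put back those of $P_1\cap P_2$, and remove those of $P_2$ by a left inverse of $\Psi_{P_2}$. What remains is $x=0$.

We set $a=\lceil\log_2r\rceil$, $b=2Da$ and $w=3b$, so that $N\ge3w+2$. An $\ell$-cube is a product of $D$ arcs of $\ell$ sites each.

\begin{lemma}\label{le:inj}
Outside an algebraic set $\Sigma$ of codimension at least three, every $w$-cube is injective.
\end{lemma}
\begin{proof}
We first show that a $b$-cube is injective for some choice of its tensors. From each boundary bond, follow the straight path of $b/2=Da$ sites into the cube. These paths use disjoint bonds, and each site lies on one path in each direction. Assign the site $x$ to the direction $i\equiv x_1+\dots+x_D\pmod D$. Each path then contains $a$ sites assigned to its own direction. Choose tensors with entries $0$ and $1$ that copy the bond index along each path and fix the index of the unused bonds. At the $j$th assigned site of a path, let the physical index be the $j$th binary digit of the copied index. Then $\Psi$ maps distinct basis vectors to distinct basis vectors. Hence the non-injectivity of a given $b$-cube is a proper algebraic condition on its tensors.

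Let $\Sigma$ be the set where at least one of the following occurs.
\begin{enumerate}[label=(\roman*)]
\item Three pairwise disjoint $b$-cubes are not injective.
\item Some $\theta_v$ is not injective as a map from $D$ of its $2D$ bonds to its remaining legs.
\end{enumerate}
For each triple of cubes, (i) consists of three proper algebraic conditions in disjoint variables, so it has codimension at least three. Condition (ii) has codimension at least $r^D+1\ge3$.

Let $\theta\notin\Sigma$. Each $\theta_v$ is then also injective as a map from fewer than $D$ bonds to its remaining legs. Suppose that $P$ is injective and that $v\notin P$ has at least $D$ neighbors in $P$. Then $\Psi_{P\cup\{v\}}$ is the composition of such an injective map with $\Psi_P$, each extended by the identity, so $P\cup\{v\}$ is injective. Proceeding site by site from a corner, we can therefore add a whole $b$-cube to $P$, provided that in each coordinate direction an adjacent $b$-cube lies in $P$.

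Divide a $w$-cube into $3^D$ $b$-cubes. At most two of them are not injective, and the union of the others is injective. The exceptional cubes can be added one after the other. If there are two and they are adjacent in direction $i$, we begin with the one in the middle position of that direction.
\end{proof}

\begin{lemma}\label{le:peps}
The format {\rm(P)} is gauge-regular.
\end{lemma}
\begin{proof}
Let $\theta\notin\Sigma$, with $\Sigma$ from Lemma~\ref{le:inj}, so that all unions of $w$-cubes are injective. Let $\xi\in\ker\Phi'(\theta)$, and write $\dot\Psi_P$ for the variation of $\Psi_P$ in the direction $\xi$. By a \emph{box} we mean a product of arcs of $w$ or $w+1$ sites.

\medskip\noindent
(a) \emph{Three regions.} Let $P,P'$ be disjoint boxes joined by at least one bond, and let $P''$ be the complement of their union. Then $P''$ is a union of $w$-cubes. To see this, let $x\in P''$. There are coordinates $i,j$ such that $x_i$ is not in the $i$th arc of $P$ and $x_j$ is not in the $j$th arc of $P'$. In each coordinate, the arcs of $P$ and $P'$ together form an arc of at most $2w+2\le N-w$ sites. So there is a $w$-cube through $x$ that avoids $P$ in coordinate $i$ and $P'$ in coordinate $j$.

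The three regions are thus injective. The network equals $\omega\times_1\Psi_P\times_2\Psi_{P'}\times_3\Psi_{P''}$, where $\omega$ is the tensor product of identity matrices on the bonds between the regions. In particular $\Phi(\theta)\ne0$. Lemma~\ref{le:core} gives $\dot\Psi_P=\Psi_PX_P$ with a unique operator $X_P$, and likewise for $P'$ and $P''$.

Transpose $X_P$ on those bonds whose tail lies in $P$, extend it by the identity to the other bonds, and call the result $\widehat X_P$. Then \eqref{eq:stab} reads
\[
\widehat X_P+\widehat X_{P'}+\widehat X_{P''}=0\qquad\text{in }\textstyle\bigotimes_e\C^{r\times r}.
\]
Split each factor $\C^{r\times r}$ into the multiples of the identity and the traceless matrices. For a set $E$ of bonds, let $\widehat X_P^E$ be the component that is traceless exactly on $E$. It vanishes unless $E\subset\partial P$. Comparing components gives two facts:
\begin{itemize}
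\item $\widehat X_P^E=0$ if $E$ contains a bond from $P$ to $P'$ and a bond from $P$ to $P''$;
\item $\widehat X_P^{\{e\}}=-\widehat X_{P'}^{\{e\}}$ for every bond $e$ between $P$ and $P'$.
\end{itemize}

\medskip\noindent
(b) \emph{Removing the gauge.} For two distinct bonds in $\partial P$, there is a box $P'$ disjoint from $P$ that is joined to $P$ by exactly one of them. To find it, translate $P$ across the face of one of the bonds. If both bonds lie on this face, slide the translate along the face. By the first fact, $\widehat X_P^E=0$ whenever $|E|\ge2$.

Fix a bond $e$. A box that contains only the head of $e$ and a box that contains only its tail are disjoint and joined by $e$. By the second fact, there is a matrix $X_e$ such that $\widehat X_P^{\{e\}}$ equals $X_e$ for all boxes of the first kind and $-X_e$ for all boxes of the second kind. Subtract $\Gamma(\theta)X$ from $\xi$. Now $\dot\Psi_P$ is a scalar multiple of $\Psi_P$ for every box $P$. We call a region with this property \emph{scalar}.

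\medskip\noindent
(c) \emph{Single sites.} By the product rule, a disjoint union of scalar regions is scalar. If $P\subset P'$ are scalar and $P$ is injective, then $P'\setminus P$ is scalar, by the product rule and a left inverse of $\Psi_P$.

Fix a site $v$. For $\sigma\in\{0,1\}^D$, let $P_\sigma$ be the box with sides $w+\sigma_i$, where all these boxes have the same lower corner and $v$ is the upper corner of the largest one. With the componentwise order, put $G_\sigma=P_\sigma\setminus\bigcup_{\tau<\sigma}P_\tau$. The region $G_0=P_0$ is scalar. For $\sigma\neq0$, the set $\bigcup_{\tau<\sigma}P_\tau$ is injective, and it is the disjoint union of the $G_\tau$ with $\tau<\sigma$. By induction every $G_\sigma$ is scalar. The last of them is $\{v\}$, so $\xi_v=c_v\theta_v$.

From $0=\Phi'(\theta)\xi=(\sum_vc_v)\Phi(\theta)$ we get $\sum_vc_v=0$. As the lattice is connected, $(c_v)$ is the divergence of a function on the bonds. So $\xi$ is a gauge direction with scalar matrices. This proves $\ker\Phi'(\theta)=\range\Gamma(\theta)$.

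\medskip\noindent
(d) \emph{Injectivity of $\Gamma$.} If $\Gamma(\theta)X=0$, then $\sum_{e\in\partial P}\pm X_e=0$ on the boundary space of every box $P$, since $P$ is injective. Hence every $X_e$ is scalar. As no $\theta_v$ vanishes, these scalars have zero divergence. Conversely, such $X$ are annihilated by $\Gamma(\theta)$ for all $\theta$. Restricting $\Gamma$ to a fixed complement of this space gives the matrix required in Definition~\ref{def:reg}.
\end{proof}

\section{Higher order}\label{sec:high}
Theorem~\ref{thm:lift} bounds any number of derivatives of $g$. This leads to robust methods of every order, at a cost that is polynomial in $m$ but much higher than that of \eqref{eq:step}.

\subsection{Formulation of the algorithm}
Fix $p\ge1$ and $M>0$, and let $\mathcal D=[0,1]\times\{x\in\R^m:\|x\|\le2M\}$. Fix $\binom{m+p}{p-1}$ points $\zeta_i\in\mathcal D$ that are unisolvent for polynomials of degree less than $p$. With $z_n=(t_n,\theta_n)$, a step has two parts.
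\begin{enumerate}
\item \textbf{Fit}: Consider the polynomial fields $G$ of degree less than $p$ in $(t,\theta)-z_n$ whose coefficient vector has norm at most $M$. Among them, find a minimizer of
\[
\sum_i\|r_G(z_n+h\zeta_i)\|^2,\qquad r_G(t,\theta)=\Phi'(\theta)G(t,\theta)-F(t,\Phi(\theta)).
\]
This is a linear least-squares problem with a norm constraint.
\item \textbf{Advance}: Obtain $\theta_{n+1}$ by one step of an explicit Runge--Kutta method of order $p$ for $\dot\theta=G(t,\theta)$.
\end{enumerate}

\subsection{Robust error bound}
\begin{theorem}\label{thm:high}
Let $\Phi$ be of type {\rm(T)}, {\rm(C)} or {\rm(P)}, and assume \ref{A1}--\ref{A3}. For every $R$ and $p$ there is $M_0$ such that, for $M\ge M_0$ and $\delta+h+\eps_*\le c$, this method satisfies
\[
\|Y_n-A(t_n)\|\le C\,(\delta+h^p+\eps_*)
\]
for all $t_n\le T$ with $\max_{j\le n}\|\theta_j\|\le R$. The constants depend on $p$, on the chosen points and Runge--Kutta method, and on the quantities listed in Theorem~\ref{thm:main}.
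\end{theorem}
\begin{proof}
Take $g$ from Theorem~\ref{thm:lift} with radius $R+1$. We argue by induction on $n$, as in the proof of Theorem~\ref{thm:main}. For small $c$, the residual bound for $g$ then holds on $z_n+h\mathcal D$. The Taylor polynomial of $g$ at $z_n$ is admissible if $M_0$ is large enough, and its residual is $O(\eps_*+h^p)$ on this set. The minimizer $G$ therefore has residual $O(\eps_*+h^p)$ at the points $z_n+h\zeta_i$.

The derivatives of $r_G$ up to order $p$ are bounded uniformly, because the coefficients of $G$ are. So $r_G$ differs on $z_n+h\mathcal D$ by $O(h^p)$ from a polynomial of degree less than $p$. By unisolvence, $r_G=O(\eps_*+h^p)$ on the whole set.

For small $h$ we have $\|G\|\le2M$ on this set, so the solution $\theta(t)$ of $\dot\theta=G$ through $z_n$ remains in it until $t_{n+1}$. Thus $\Phi(\theta(t))$ solves \eqref{eq:ode} with a defect $O(\eps_*+h^p)$. The Runge--Kutta step adds an error $O(h^{p+1})$. Hence
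\[
\|Y_{n+1}-A(t_{n+1})\|\le e^{Lh}\|Y_n-A(t_n)\|+Ch(\eps_*+h^p),
\]
and the result follows by summation.
\end{proof}

\subsection{An order barrier}
Suppose that $\Phi'g=F\circ\Phi$ for a bounded Lipschitz field $g$. By Lemmas~\ref{le:apost} and~\ref{le:compare}, the integrator of Section~\ref{sec:integrator} then reaches the error $O(q^{-2})$ with $q$ evaluations of $(\Phi,\Phi')$, uniformly in $m$. No method that treats $\Phi$ as a black box can do better.

\begin{theorem}\label{thm:barrier}
Let $F\equiv(1,0)\in\R^2$, $A(t)=(t,0)$ and $\theta_0=0$. Consider a deterministic algorithm that evaluates $\Phi$ and $\Phi'$ at $q\ge1$ points of its choice and returns $\theta\in\R^{3q+2}$. There is a quadratic map $\Phi:\R^{3q+2}\to\R^2$ with $\Phi(0)=0$, $\|\Phi'(0)\|=1$ and $\|\Phi''\|\le2$, and a constant field $g$ with $\|g\|=\sqrt2$ and $\Phi'g\equiv F$, for which
\[
\|\Phi(\theta)-A(1)\|\ge\frac1{160\,q^2}.
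\]
\end{theorem}
\begin{proof}
Let $k=2q$ and $B=\frac14\operatorname{tridiag}(-1,2,-1)\in\R^{k\times k}$. Let $y\in\R^k$ be the unit vector with entries $y_i=\gamma(k+1-i)$. Then $\|B\|\le1$, the vector $By$ is a multiple of the first basis vector, and $\gamma^{-2}=\sum_{i\le k}i^2\le5q^3$. For a matrix $U$ with orthonormal columns $u_1,\dots,u_k\in\R^{3q+1}$, define
\[
\Phi(s,x)=\bigl(s,\tfrac12z^\top Bz\bigr),\qquad z=U^\top x-sy,\qquad g=(1,Uy).
\]
These satisfy the stated bounds, and $\Phi'g\equiv F$.

We choose $U$ during the run. Let $(s_j,x_j)$ be the $j$th query, and $(s_{q+1},x_{q+1})$ the output. Choose $u_j$ orthogonal to $u_1,\dots,u_{j-1}$ and to all $x_i$ with $i\le\min(j,q+1)$. These are at most $3q$ conditions. Then $U^\top x_j$ is supported on the first $j-1$ coordinates. As $B$ is tridiagonal, the answer to the $j$th query depends only on $u_1,\dots,u_j$, so the construction is consistent.

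At the output we have $z_i=-sy_i$ for $i>q$. With $z_{k+1}=0$,
\[
\tfrac12z^\top Bz\ge\tfrac18\sum_{i=q+1}^k(z_i-z_{i+1})^2=\tfrac18\,q\,s^2\gamma^2\ge\frac{s^2}{40q^2}.
\]
If $s\ge\frac12$, this proves the claim. Otherwise the first component has an error of at least $\frac12$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CLS} G.~Ceruti, C.~Lubich, D.~Sulz, Rank-adaptive time integration of tree tensor networks, SIAM J. Numer. Anal. 61 (2023).
\bibitem{CLW} G.~Ceruti, C.~Lubich, H.~Walach, Time integration of tree tensor networks, SIAM J. Numer. Anal. 59 (2021).
\bibitem{dSL} V.~de Silva, L.-H.~Lim, Tensor rank and the ill-posedness of the best low-rank approximation problem, SIAM J. Matrix Anal. Appl. 30 (2008).
\bibitem{FLLN} M.~Feischl, C.~Lasser, C.~Lubich, J.~Nick, Regularized dynamical parametric approximation, arXiv:2403.19234.
\bibitem{GAL} G.~Goldshlager, N.~Abrahamsen, L.~Lin, A Kaczmarz-inspired approach to accelerate the optimization of neural network wavefunctions, J. Comput. Phys. 516 (2024).
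\bibitem{Har} R.~Hartshorne, Local Cohomology, Lecture Notes in Mathematics 41, Springer, 1967.
\bibitem{HKS} C.~D.~Hauck, J.~Kusch, S.~Schotth\"ofer, High-order robust basis-update \& Galerkin integrators for dynamical low-rank approximation, arXiv:2608.27749.
\bibitem{KLW} E.~Kieri, C.~Lubich, H.~Walach, Discretized dynamical low-rank approximation in the presence of small singular values, SIAM J. Numer. Anal. 54 (2016).
\bibitem{KL} O.~Koch, C.~Lubich, Dynamical low-rank approximation, SIAM J. Matrix Anal. Appl. 29 (2007).
\bibitem{KS} J.~Kusch, D.~Sulz, Robust second-order time integration of tree tensor networks, arXiv:2610.11747.
\bibitem{LQY} J.~M.~Landsberg, Y.~Qi, K.~Ye, On the geometry of tensor network states, Quantum Inf. Comput. 12 (2012).
\bibitem{LO} C.~Lubich, I.~V.~Oseledets, A projector-splitting integrator for dynamical low-rank approximation, BIT 54 (2014).
\bibitem{Mal} B.~Malgrange, Ideals of Differentiable Functions, Oxford University Press, 1966.
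\bibitem{Mol} A.~Moln\'ar, J.~Garre-Rubio, D.~P\'erez-Garc\'ia, N.~Schuch, J.~I.~Cirac, Normal projected entangled pair states generating the same state, New J. Phys. 20 (2018).
\bibitem{NY} A.~S.~Nemirovski, D.~B.~Yudin, Problem Complexity and Method Efficiency in Optimization, Wiley, 1983.
\bibitem{Nes04} Y.~Nesterov, Introductory Lectures on Convex Optimization, Kluwer, 2004.
\bibitem{Nes07} Y.~Nesterov, Modified Gauss--Newton scheme with worst case guarantees for global performance, Optim. Methods Softw. 22 (2007).
\bibitem{RP} M.~Raviola, B.~Peherstorfer, Dirac--Frenkel dynamics with inertia for nonlinearly parametrized solutions of evolution problems, arXiv:2606.24769.
\bibitem{SWVC} N.~Schuch, M.~M.~Wolf, F.~Verstraete, J.~I.~Cirac, Computational complexity of projected entangled pair states, Phys. Rev. Lett. 98 (2007).
\bibitem{Sch} G.~W.~Schwarz, Lifting smooth homotopies of orbit spaces, Publ. Math. IH\'ES 51 (1980).
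\bibitem{UV} A.~Uschmajew, B.~Vandereycken, The geometry of algorithms using hierarchical tensors, Linear Algebra Appl. 439 (2013).
\bibitem{ZH} S.~Zhang, J.~Hu, Robust high-order projector-splitting integrators, arXiv:2608.17157.
\bibitem{Zin} M.~Zinkevich, Online convex programming and generalized infinitesimal gradient ascent, Proc. ICML, 2003.
\end{thebibliography}

\end{document}
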